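# Deterministic market models with wealth-based rewards

Claude

*Autonomous unpublished manuscript*

## Abstract

Jefferies and Johnson found in simulations that rewarding strategies for their notional wealth drives a binary market game into a permanent trend. They asked whether a non-stochastic model with such rewards can reproduce the stylized facts of real markets. We prove that it can. We keep their payoff and the real price history, and let order sizes follow strategy scores. In the thermodynamic limit, at every ratio of histories to agents, the infinite-time statistics of this deterministic game are those of an explicit multi-timescale ARCH process. One choice of parameters gives uncorrelated returns, cubic tails, long-range volatility correlations and time asymmetry together. The same method shows that, with unit orders and a finite horizon, the probability that the trend ever forms tends to zero as the memory grows. Finally, we show that arbitrarily weak noise destabilizes the first model almost surely.

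## 1 Introduction

An agent-based market model has two tests to pass. Its prices should look like real prices, and its agents should pursue a goal that a trader would recognize. Variants of the Minority Game [1] do well on the first test. Jefferies and Johnson [2] addressed the second by scoring each strategy on the wealth it would have earned. Their simulated prices then ran away, and they argued that a long memory merely delays this outcome. They left open the construction of a non-stochastic wealth-based model with realistic statistics, and suspected that noise is needed to break up the trends.

Related payoffs have been studied in the \$-game [3, 4], the Giardina–Bouchaud model [5], the Wealth Game [6] and the Speculation Game [7]. Where these models show fat tails or clustered volatility, the evidence is numerical or heuristic, and trends are contained by devices such as position limits or fundamentalists. GARCH-type equations have been derived for other populations of agents [8], but these receive new random shocks at every timestep. We know of no previous proof of the stylized facts for a wealth-based game with frozen strategies and real history.

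This paper supplies such a proof. The mechanism is a race between two events. Finding the trend means hitting one of two particular histories among $2^m$, whereas meeting one's own past takes only about $2^{m/2}$ steps. If the agents forget, such a meeting can close the orbit for good. The resulting cycle misses the trend but is long enough to have well-defined statistics.

Birthday arguments are classical for random maps [9], and repeated words are central to the analysis of random shift registers [10]. Periodic orbits are also known in the crowded Minority Game [11]. The difficulty here is that the scores form a hidden state, so a repeated history need not give a repeated outcome.

We first define two models and state their behavior. We then prove a general closure lemma, apply it to each model, and derive the stylized facts. We end with the effect of noise.

## 2 Game structure and payoffs

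The return $r_t=p_{t+1}-p_t$ equals the net order at time $t$. The history $\mu_t$ consists of the signs of the last $m$ returns and takes $P=2^m$ values. A strategy $R$ is a table of independent fair signs $a_R^\mu$, drawn once before play. We write $a_{R,t}=a_R^{\mu_t}$.

A strategy with horizon $T_R\ge1$ has discount factor $\rho_R=1-1/T_R$. Its virtual position and score obey

$$\phi_{R,t+1}=\rho_R\phi_{R,t}+a_{R,t},\qquad S_{R,t+1}=\rho_RS_{R,t}+\chi(\phi_{R,t}\,r_t).\tag{1}$$

This is the notional-wealth payoff, Equation (11) of Ref. [2], together with that paper's score horizon. The *state* $(\phi,S)$ starts at $0$, and $\mu_0$ is uniform. Note that $|\phi_R|\le T_R$.

For $\chi(x)=x$, summing Equation 1 gives

$$S_{R,t}=\sum_{k=1}^{t-1}\rho_R^{\,k-1}a_{R,t-1-k}\,(p_t-p_{t-k}).\tag{2}$$

The score is thus the discounted profit on past orders, each valued against its execution price.

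## 3 Two market models

**Model A has unit orders.** There is an odd number $N\ge3$ of agents, with two strategies each, a common integer horizon $T\ge5$, and $\chi=\operatorname{sgn}$. Each agent plays her higher-scoring strategy, taking the first in a tie. This is the \$G11 model of Ref. [2] without abstention.

**Model B has proportional orders.** There are $J$ classes of $N$ agents, with horizons $T_j$ and gains $\gamma_j>0$, and $\chi(x)=x$. Each agent holds a strategy $R$ and its mirror image, whose score is $-S_R$. She plays the better of the two in a size proportional to its score. There are also non-adaptive "producers" [12], whose net orders $\Omega^\mu$ form a frozen table of independent standard Gaussians. Hence

$$r_t=\Omega^{\mu_t}+N^{-1/2}\sum_R\gamma_R\,a_{R,t}S_{R,t}.\tag{3}$$

Neither model has inventory limits, fundamentalists or a restoring force on the price. Both are deterministic once the tables and $\mu_0$ are drawn, and probabilities refer to that draw. For Model B we define

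$$w_k=\sum_j\gamma_j^2\rho_j^{2(k-1)},\qquad W_k=\sum_{i\ge k}w_i,\qquad \kappa_j=\frac{\gamma_j^2}{(1-\rho_j^2)^2},\qquad \kappa=\sum_j\kappa_j=\sum_{k\ge1}kw_k .$$

## 4 Behavior of the models

We say that a game *realizes* a stationary process $(r^*_t)$ if the following hold as $m\to\infty$.

- With probability tending to one, the history is eventually periodic and is never all-up or all-down. The period is of order $\sqrt P$ in probability.
- For every $k$ and every continuous $f$ on $\mathbb R^k$ with $|f(z)|\le C(1+|z|^2)$,
$$\limsup_{n\to\infty}\Big|\frac1n\sum_{t<n}f(r_{t+1},\dots,r_{t+k})-\mathbb Ef(r_1^*,\dots,r^*_k)\Big|\longrightarrow0\quad\text{in probability.}$$

Time goes to infinity first. These statements therefore describe the final behavior of a single market.

**Theorem 1.** *For fixed $N$ and $T$, Model A realizes a process with zero mean and independent fair signs. In particular, the probability that $m$ consecutive price moves ever share a direction tends to zero.*

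**Theorem 2.** *Fix horizons and gains with $\kappa<1$. Let $m,N\to\infty$ with $\log N=O(m)$, which includes every fixed value of $P/N$. Then Model B realizes the stationary process*

$$r^*_t=\sigma_t\varepsilon_t,\qquad \sigma_t^2=1+\sum_{k\ge1}w_k\,(p^*_t-p^*_{t-k})^2,\tag{4}$$

*where the $\varepsilon_t$ are independent standard Gaussians.*

**Theorem 3.** *The process in Equation 4 has the following properties.*

1. *Returns are martingale differences with variance $1/(1-\kappa)$, and their sums obey the central limit theorem.*
2. *$\Pr(|r^*|>x)=x^{-\zeta+o(1)}$ for some $\zeta>2$. Scaling all gains by a common factor produces every $\zeta\in(2,\infty)$.*
3. *For every $\nu\in(0,1)$ there is $c_\nu>0$ with the following property. For every $J\ge3$, the horizons $1,2,\dots,2^{J-1}$ admit gains for which $\zeta=3$ and*
$$\operatorname{Var}\Big(\frac1n\sum_{t<n}|r^*_t|\Big)\ge c_\nu\,n^{-\nu}\qquad(1\le n\le2^{J-3}).$$
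4. *If some $T_j>1$, the process is not time-reversible: a move which continues the past trend raises volatility more than the opposite move.*

The variance in item 3 is an average of the volatility autocovariances up to lag $n$. Short memory would give order $1/n$. Here the slow decay extends to the longest trading horizon, with a constant independent of that horizon.

Equation 4 is a HARCH process [13] of the form studied by Borland and Bouchaud [14]. They motivated it by stop-loss orders, estimated its tail exponent numerically, and calculated the decay of correlations of squared volatility. Heavy tails of finite-order HARCH were proved in Ref. [15], and the time asymmetry is Zumbach's [16]. Our contribution is to obtain this process from a deterministic game. Item 3 needs its own argument because squared returns have infinite variance when $\zeta=3$.

## 5 Closure of the orbit

Call the list of all table entries for one history a *column*. In both models the columns are independent and symmetric. For any given state the return is almost surely nonzero, and reversing the column reverses it. In the *fresh game*, a new independent column is drawn at every step.

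Set $M=m^3$. We use three conditions on the fresh game.

- **(F1)** There is a set $\mathcal A$ of states, containing $0$, such that a word of $M$ fresh columns is *erasing* with probability at least $1-P^{-5}$. An erasing word maps $\mathcal A$ into $\mathcal A$, and its prefixes map $0$ into $\mathcal A$. Moreover, its last return from any starting state in $\mathcal A$ has the same sign as its last return from $0$, and is within $1/P$ of it.
- **(F2)** Take two states with arbitrary joint law, each distributed as the fresh state at time $M$. Feed them the same new columns. With probability at least $c_0>0$, their signs never differ. The probability that they differ at some step after the $n$th tends to zero with $n$. Both statements are uniform in $m$.
- **(F3)** Blocks of fresh returns starting at time $M-1$ converge in law, and with second moments, to blocks of a stationary process $r^*$.

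**Lemma.** *Under (F1)–(F3), the game realizes $r^*$.*

### 5.1 A reference sequence

Draw independent columns $\omega_0,\omega_1,\dots$ and attach them to histories in order of first visit. This gives the game its correct law.

In any word of columns, define the *window return* at a step by running the last $M$ columns from state $0$, using all the columns if there are fewer. Suppose that all windows of length $M$ are erasing. By induction the true state then stays in $\mathcal A$. Each true return therefore has the sign of its window return and is within $1/P$ of it.

Let $\xi_k$ be the window returns of $\omega_0\omega_1\cdots$ and $b_k$ their signs, preceded by the bits of $\mu_0$. By symmetry each $b_k$ is fair given the past. Thus the words $h_k=(b_{k-m},\dots,b_{k-1})$ satisfy $\Pr(h_u=h_v)=1/P$ for $u<v$, even when they overlap.

Fix a large $L$, and put $K=\lfloor L\sqrt P\rfloor$, $D=5M$ and $\ell=\lfloor m/4\rfloor$. Two indices are *near* if they differ by at most $D$. The symbol $\tilde O$ hides powers of $m$.

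With probability $1-\tilde O(K/P)$, every coincidence $h_u=h_v$ with $u<v\le K$ has $u>4D$ and $v-u>4D$. Call a pair in this range a *meeting* if

$$h_u=h_v\quad\text{and}\quad b_{u-m-1}\ne b_{v-m-1}.$$

This event has probability $1/(2P)$, so the expected number of meetings tends to $L^2/4$. It depends only on the $2M$ columns before each end. Given a meeting, the columns within $2D$ of either one end keep their original joint law, because the bits at the other end are uniform and independent of them.

### 5.2 Detours

For a meeting $(u,v)$, splice $\omega_u\omega_{u+1}\cdots$ after $\omega_{v-1}$. Let $\tau\ge0$ be the first step at which the window sign differs from $b_{u+\tau}$. The windows coincide from step $M-1$ on, so either $\tau<M$ or $\tau=\infty$. In the latter case the meeting is *closing*.

If $\tau$ is finite, form the word

$$\cdots\omega_{v-1}\;\omega_u\cdots\omega_{u+\tau}\;\omega_v\,\omega_{v+1}\cdots .$$

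Let $h'_i$ consist of the $m$ window signs preceding $\omega_{v+i}$ in this word. Then $h'_i=h_{v+i}$ for $i\ge2M$. We call those with $i<2M$ *side histories*.

There are $\tilde O(P)$ possible plain or spliced windows, each made of distinct columns. By (F1), all are erasing with probability $1-\tilde O(P^{-4})$. Now apply (F2) to the states produced by the $M$ columns before $u$ and before $v$. Given a meeting, it closes with probability at least $c_0-o(1)$, while $\ell\le\tau<\infty$ has probability $o(1)$.

Since the expected number of meetings is bounded, we may exclude for all of them any event of conditional probability $o(1)$. We exclude $\ell\le\tau<\infty$ and three further accidents. Let $y$ denote the last $\ell$ bits of $h_u=h_v$.

**(a) Local repeats.** The word $y$ also ends some $h_k$ with $k\ne u,v$ within $D+m$ of an end, or $h_{u+\ell}=h_{v+\ell}$. This has conditional probability $\tilde O(2^{-\ell})$.

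**(b) Neighboring meetings.** Another meeting $(u',v')$ has an end near $u$ or $v$. If its other end is near neither, independence bounds the total conditional probability by $\tilde O(K/P)$. Otherwise $u'$ is near $u$ and $v'$ is near $v$, and we may label the pair so that $v'\ge v$.

If $v'\ge v+\ell$, then $\ell$ new bits must match earlier ones, which has probability $2^{-\ell}$. If $v'<v+\ell$, then $y$ ends $h_{u'-(v'-v)}$. Outside (a) this forces $u'-u=v'-v$, so $(u',v')$ is not a different meeting. The expected number of neighboring pairs is therefore $o(1)$.

**(c) Repeated side histories.** A side history equals another $h'_i$ with $i\le D$, or an $h_k$ with $k\le K$ outside $[v,v+D]$, or a side history of another meeting. There are four cases.

- If $k$ is near neither end, $h_k$ is uniform and independent of the detour. These indices contribute $\tilde O(K/P)$.
- If $i>\ell$, then $h'_i$ ends in $\ell$ new fair bits. It equals a given earlier history with probability at most $2^{-\ell}$.
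- If $i\le\ell$, then $h'_i$ ends in $y$ followed by $\tau+1+i$ bits. Equality with an earlier side history, or with a nearby $h_k$ having $k<v$, implies (a) unless $k=u+\tau+1+i$. That value of $k$ is ruled out by the differing sign at step $\tau$.
- A side history contains $y$ or $\ell$ new bits, so it takes any prescribed value with probability $\tilde O(2^{-\ell})$. Detours with no near ends are independent, which deals with different meetings.

The last bound, together with $2K/P\to0$, also excludes the two constant histories from all side histories and all $h_k$ with $k\le K$.

### 5.3 The final cycle

Let $Z$ count the closing meetings. Then $\mathbb EZ\ge c_0L^2/4-o(1)$. Indicators with no near ends are independent, so (b) gives $\operatorname{Var}Z\le\mathbb EZ+o(1)$. Hence

$$\Pr(Z=0)\le \frac{4}{c_0L^2}+o(1).$$

Outside the excluded events, we can follow the real game by induction. Every coincidence $h_u=h_v$ traces back to a meeting, and by (a) it lies fewer than $\ell$ steps after that meeting. The game therefore visits new histories $h_0,h_1,\dots$ until it reaches the later end $v$ of a meeting. By (b), it then reads $\omega_u,\omega_{u+1},\dots$.

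If $\tau$ is finite, the game leaves through the side histories. These are new by (c), so they receive $\omega_v,\omega_{v+1},\dots$, and the game rejoins the reference sequence at $h_{v+2M}$.

At the first closing meeting the game rereads $M$ columns with the same signs as before. The history and the last $M$ columns determine all later signs, so the history is periodic from then on. The period is $v-u+\tilde O(1)$ in probability. The chance that any meeting has $v-u\le\sqrt P/L^2$ is at most $1/L$.

It remains to average over the cycle. Its window returns are $\xi_u,\dots,\xi_{v-1}$, apart from $\tilde O(1)$ insertions and replacements. Each possible exceptional window is independent of its meeting event, since it avoids the columns preceding one of the two ends. The squares of all exceptional returns therefore have expected sum $\tilde O(1)$ and can be neglected.

Let $f$ be bounded and Lipschitz, or let $f(z)=z_1^2$. From index $M$ on, the terms $f(\xi_{t+1},\dots,\xi_{t+k})$ are stationary and $(M+k)$-dependent. By (F1) and (F3), they are uniformly integrable and their mean tends to $\mathbb Ef(r^*)$. Truncate them, split them into independent subsequences, and apply Kolmogorov's maximal inequality. Their centered partial sums are then $o(\sqrt P)$ in probability, uniformly up to $K$.

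This gives the required average over the random interval $[u,v)$. These test functions control all continuous functions of quadratic growth. Letting $L\to\infty$ proves the Lemma. ∎

## 6 Forgetting in market models

We now check (F1)–(F3). The constants $c,C>0$ may change from line to line but do not depend on $m$.

### 6.1 Unit orders

Let $\mathcal A$ be the box $|\phi_R|,|S_R|\le T$, which is invariant. The *margin* of a state is the smallest of the numbers $|\phi_R|$ and $|S_1-S_2|/2$, where $1,2$ label the strategies of an agent. Suppose that a second state lies closer than this margin in the supremum norm. Then both states give the same return and payoffs, and their distance shrinks by the factor $\rho$.

We claim that, from any starting state and for $n\le t$,

$$\Pr(\text{margin at time }t\le\rho^n)\le Ce^{-cn}.\tag{5}$$

Each of $\phi_R$ and $S_1-S_2$ obeys $z\mapsto\rho z+e$ with integer $|e|\le2$. Two different sequences of $n$ increments give final values differing by $\sum_{i\le k}d_i\rho^i$, where $k<n$ and $0<|d_k|\le4$. Multiplying by $T^k$ gives an integer congruent to $\pm d_k$ modulo $T$, which is nonzero. The final values are therefore at least $T^{1-n}$ apart. Given the state at time $t-n$, at most one sequence leads to $|z|\le T^{-n}$.

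For $\phi_R$, that sequence has probability at most $2^{-n}$. For $S_1-S_2$, consider blocks of $T+1$ steps. With probability $4^{-T}$, the first $T$ action pairs are $(+1,-1)$. Since $\rho^T<1/2$, this gives $\phi_1>0>\phi_2$, and the next increment is a fair $\pm2$. Any prescribed sequence thus has exponentially small probability. Rescaling $n$ gives Equation 5.

Next we construct a word that synchronizes all states. It has $N$ stages of $2T$ steps. In stage $i$, agents $1,\dots,i$ have action pair $(+1,-1)$ and the others have $(+1,+1)$. By induction, the agents before $i$ play their first strategy, so $r\ge N-2>0$. After $T$ steps agent $i$ has $\phi_1>0>\phi_2$, and after $T$ more she has $S_1>S_2$. Repeating the final column $n$ more times brings every state within $2T\rho^n$ of the state $x^*$ given by

$$\phi_1=S_1=T,\qquad\phi_2=S_2=-T\qquad\text{for every agent.}$$

A run from $x^*$ never has margin zero. Otherwise we would have

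$$\alpha(T-1)^t+\sum_{k<t}e_k(T-1)^kT^{t-1-k}=0,\qquad\alpha\in\{\pm1,2\}.$$

Reduction modulo $T-1\ge4$ forces $e_0=0$, then $e_1=0$, and so on, which is impossible.

By Equation 5, there is $t_0$ such that, with probability at least $1/2$, this run has margin above $2T\rho^t$ for all $t\ge t_0$. Choose $n$ so that $2T\rho^n$ lies below the finitely many possible earlier margins. It follows that, with some probability $c_0>0$, fresh columns give the same signs forever from all states and shrink $\mathcal A$ to diameter $C\rho^t$.

Now cut the first half of a word of length $k$ into blocks of length $l=\lfloor\sqrt k\rfloor$. Each block independently shrinks $\mathcal A$ to diameter $C\rho^l$ with probability at least $c_0$. By Equation 5, the run from $0$ keeps a larger margin throughout $[l,k]$, except with probability $Cke^{-cl}$. Hence

$$\Pr(\text{the $k$th return depends on the starting state})\le Ce^{-c\sqrt k}.$$

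This gives (F1) and completes (F2). It also makes the laws of successive blocks of returns a Cauchy sequence in total variation. Returns are bounded, so (F3) follows. Each fresh return is symmetric given the past, which proves Theorem 1. ∎

### 6.2 Proportional orders

Here the constants are also independent of $N$. Introduce the equivalent norms

$$|z|^2=\frac1N\sum_R\gamma_R^2z_R^2,\qquad \|z\|^2=\frac1N\sum_R\frac{\gamma_R^2z_R^2}{1-\rho_R^2}.$$

Put $Y_t(z)=N^{-1/2}\sum_R\gamma_Ra_{R,t}z_R$ and $B_tz=\rho z+Y_t(z)\phi_t$, with $\rho$ acting coordinatewise. The fresh game is

$$r_t=\Omega_t+Y_t(S_t),\qquad S_{t+1}=B_tS_t+\Omega_t\phi_t .$$

Averaging over the current actions gives $\mathbb E_tY_t(z)^2=|z|^2$ and

$$\mathbb E_t\|B_tz\|^2=\|z\|^2-(1-\|\phi_t\|^2)\,|z|^2,\qquad \mathbb E_t\|B_tz\|^4\le C\|z\|^4 .$$

Uniformly in the starting positions, $\|\phi_t\|^2$ has mean tending to $\kappa$ and variance $O(1/N)$. For $t$ beyond some $t_0$, it therefore exceeds $(1+\kappa)/2$ with probability $O(1/N)$. By Cauchy–Schwarz, $u_t=\mathbb E\|B_{t-1}\cdots B_0z\|^2$ satisfies

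$$u_{t+1}\le(1-c)u_t+C^{t+1}N^{-1/2}u_0\qquad(t\ge t_0).$$

Thus $u_n\le u_0/2$ for some fixed $n$ and all large $N$. Iterating gives

$$\mathbb E\big(\|B_{t+n-1}\cdots B_tz\|^2\,\big|\,\text{past}\big)\le Ce^{-2cn}\|z\|^2\qquad\text{for all }t,n.\tag{6}$$

We take $c$ small enough that every $\rho_j\le e^{-2c}$. By Equation 6, scores and returns stay bounded in $L^2$.

Two runs fed the same columns, one of them marked by primes, have differences obeying

$$\delta S_{t+1}=B_t\,\delta S_t+r'_t\,\delta\phi_t,\qquad\|\delta\phi_t\|\le Ce^{-2ct}.\tag{7}$$

Let $d_t=(\mathbb E\|\delta S_t\|^2)^{1/2}$. For starting states bounded in $L^2$, Equations 6 and 7 yield

$$d_t\le Ce^{-ct}\Big(1+\sum_{i<t}e^{-ci}(\mathbb E\,r_i'^2)^{1/2}\Big).\tag{8}$$

**Condition (F2).** Equation 8 gives $d_t\le Ce^{-ct}$. The signs differ only if $\Omega_t$ falls in an interval of length $|Y_t(\delta S_t)|$. This has probability at most $d_t$, which proves the second half of (F2).

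For the first half, define a law $Q$ by changing the first $n$ steps. After the actions are drawn, choose $\Omega_t$ uniformly from the interval which makes $\min(r_t,r'_t)\in(0,1)$. Both returns are then positive and at most $1+|Y_t(\delta S_t)|$.

Equations 6–8 still hold under $Q$, because $B_t$ does not involve the producers. Gronwall's inequality gives $d_t\le Ce^{-ct}$ for $t\le n$. Returns, scores and $\Omega_t$ are therefore bounded in $L^2(Q)$, and the bound on $d_t$ extends to all $t$. None of these constants depends on $n$.

Fix $n$ so that the event $E$ of permanent agreement has $Q(E)\ge1/2$. The relative entropy $\mathcal H$ of $Q$ with respect to the fresh law is at most $Cn$. The entropy inequality $Q(E)\log(1/\Pr E)\le\mathcal H+\log2$ then gives $\Pr E\ge c_0$.

**Condition (F1).** Let $\mathcal A=\{|\phi_R|\le T_R,\ \|S\|\le2P^4\}$. With probability at least $1-P^{-5}$, the run from $0$ satisfies, up to time $M$,

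$$\|S_t\|,|r_t|\le P^4,\qquad |r_{M-1}|\ge P^{-6},\qquad\|B_{t+n-1}\cdots B_t\|_{\rm op}\le\sqrt N P^4e^{-cn}.$$

These follow from Markov's inequality, the bounded density of $\Omega$, and Equation 6 summed over an orthonormal basis.

Any other run from $\mathcal A$ has $|r'_t|\le P^4+\sqrt{JN}\,\|\delta S_t\|$. Since $\log N=O(m)$, Equation 7 shows that $z_t=e^{ct}\|\delta S_t\|$ obeys

$$z_t\le e^{Cm}\Big(1+\sum_{i<t}e^{-2ci}z_i\Big),\qquad\text{so}\qquad z_t\le e^{Cm}\prod_{i\ge0}\big(1+e^{Cm-2ci}\big)\le e^{C'm^2}.$$

After $M=m^3$ steps, the differences in state and return are far below $P^{-6}$. The word is therefore erasing.

**Condition (F3).** Write Equation 4 in random-coefficient form, as is standard for ARCH models [17]:

$$r^*_t=\Omega_t+\sum_{k\ge1}\sqrt{w_k}\;\varepsilon_{t,k}\,(p^*_t-p^*_{t-k}),\tag{9}$$

with all $\Omega_t,\varepsilon_{t,k}$ independent standard Gaussians. On $L^2$-bounded martingale difference sequences, the right side is a contraction with constant $\sqrt\kappa$. There is thus a unique such solution, and it is stationary and ergodic.

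Consider also the version started at $t=0$ with only the terms $k<t$. Its mean square difference $e_t$ from the stationary solution is bounded and satisfies $\limsup e_t\le\kappa\limsup e_t$. Hence $e_t\to0$.

Now fix $t$ in the fresh game and let $N\to\infty$. Within each class, the action vectors at different times become orthogonal. By Equation 2,

$$|S_t|^2-\sum_{k<t}w_k(p_t-p_{t-k})^2\to0\quad\text{in probability,}$$

while $\max_R|S_{R,t}|$ is bounded in probability. We apply the Lindeberg theorem conditionally at each step. The fresh returns up to time $t$ then converge in law to the truncated version of Equation 9. Their fourth moments are at most $C^{t+1}$, so second moments converge too.

Finally, by Equation 8, restarting the fresh game from $0$ at time $M-1-t$ changes the returns from time $M-1$ on by at most $Ce^{-ct}$ in $L^2$. Letting $m,N\to\infty$ and then $t\to\infty$ gives (F3), and proves Theorem 2. ∎

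## 7 Stylized facts

We now prove Theorem 3 and drop the asterisks. Item 1 follows from Equation 9 and the central limit theorem for stationary ergodic martingale differences.

Given the coefficients $\varepsilon_{t,k}$, Equation 9 is linear. Thus $r_t=\sum_{u\le t}I_{t,u}\Omega_u$, where $I_{t,u}$ is the response to a unit impulse at time $u$. For $t>u$, this response obeys Equation 4 without its constant term.

### 7.1 Fat tails

The argument follows Kesten's picture of random linear recursions [18]. Let $A_n(q)=\mathbb E|I_{n,0}|^q$.

Both the stationary process and the impulse response can be written as $r_{t+n}=I_{t+n,t}\,r_t+V$, where $I_{t+n,t}$ and $V$ do not involve the variables drawn at time $t$. Given all other variables, $r_t$ is a centered Gaussian. Shifting a centered Gaussian makes its modulus stochastically larger. Therefore

$$|r_{t+n}|\ \text{ stochastically dominates }\ |I_{t+n,t}|\,|r_t|,\tag{10}$$

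and the two factors are independent. It follows that $A_n$ is supermultiplicative, so that

$$\Lambda(q)=\lim_n n^{-1}\log A_n(q)=\sup_n n^{-1}\log A_n(q)$$

exists and is convex.

For the impulse response put $U_t=\sum_kW_k(p_t-p_{t-k})^2$. There are finitely many horizons, so $\sigma_t^2\le U_t\le C\sigma_t^2$. Expanding the squares gives

$$U_{t+1}=U_t-\sigma_t^2+\kappa r_t^2+2r_t\sum_kW_{k+1}(p_t-p_{t-k}).$$

Hence $U_{t+1}/U_t$ is a nonnegative quadratic in $\varepsilon_t$ with conditional mean $1-(1-\kappa)\sigma_t^2/U_t$. Its coefficients are bounded, and the leading one is bounded below. Thus $\Lambda$ is finite, and $\Lambda(2)<0$ when $\kappa<1$. When $\kappa=1$, the strict Jensen inequality and compactness give $\Lambda(q)>0$ for all $q>2$.

Let $\kappa<1$. Since $A_1(q)=W_1^{q/2}\,\mathbb E|\varepsilon|^q\to\infty$, the function $\Lambda$ has a unique zero $\zeta>2$. For $2\le q<\zeta$, Minkowski's inequality gives $\mathbb E|r|^q<\infty$.

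For $q>\zeta$, choose $n$ with $A_n(q)>1$, and then $q'\in(2,q)$ with $A_n(q')=1$. Iterating Equation 10, $|r|$ dominates $|r|$ times a product of any number of independent copies of $|I_{n,0}|$. Tilt their law by $|I_{n,0}|^{q'}$, so that $\log|I_{n,0}|$ has some mean $\lambda>0$. Take slightly more than $(\log x)/\lambda$ factors. The law of large numbers then gives $\Pr(|r|>x)\ge x^{-q'-o(1)}$. This proves the tail law.

Multiplying all $w_k$ by $\theta$ is equivalent, for the impulse response, to giving the $\varepsilon_t$ variance $\theta$. Hölder's inequality for the Gaussian likelihood ratio shows that, for fixed $a>1$,

$$\Lambda_{\theta'}(q)\le\Lambda_\theta(aq)/a+o(1)\qquad\text{as }\theta'/\theta\to1 .$$

Used in both directions, this shows that $\zeta$ is continuous in $\theta$ and tends to $2$ as $\kappa\uparrow1$.

On the other hand, Burkholder's inequality gives $\|r_t\|_q^2\le C_q(1+\kappa\sup_{u<t}\|r_u\|_q^2)$ for the truncated process. By Fatou's lemma,

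$$\kappa<1/C_q\quad\text{implies}\quad\zeta\ge q,\qquad\text{whatever the horizons.}\tag{11}$$

Every value in $(2,\infty)$ is therefore attained.

### 7.2 Horizons and long memory

Let $G=n^{-1/2}\sum_{u=-n}^{-1}\Omega_u$. Given all the coefficients $\varepsilon_{t,k}$, the pair $(r_t,G)$ is centered Gaussian. Write $s_t^2$ for the conditional variance of $r_t$, and $\beta_t$ for its conditional covariance with $G$. A Gaussian integral and Cauchy–Schwarz give

$$\operatorname{Cov}(|r_t|,G^2)=\sqrt{2/\pi}\;\mathbb E\frac{\beta_t^2}{s_t}\ \ge\ \sqrt{2/\pi}\,\sqrt{1-\kappa}\;(\mathbb E|\beta_t|)^2 .$$

For $0\le t<n$, Equation 9 gives

$$\beta_t=\sum_k\sqrt{w_k}\,\varepsilon_{t,k}\sum_{u=t-k}^{t-1}\beta_u .$$

The mean of $\beta_u$ is $n^{-1/2}$ for $-n\le u<0$ and zero otherwise. The inner sum therefore has mean $\sqrt n$ whenever $k\ge2n$. Jensen's inequality gives $(\mathbb E|\beta_t|)^2\ge(2/\pi)\,nW_{2n}$. Since $\operatorname{Var}G^2=2$, we obtain

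$$\operatorname{Var}\Big(\frac1n\sum_{t<n}|r_t|\Big)\ge\frac4{\pi^3}(1-\kappa)\,(nW_{2n})^2 .\tag{12}$$

Now take $T_j=2^j$ for $0\le j<J$. Set $\kappa_0=4\kappa/5$, and share the remainder among the other classes in proportion to $T_j^{-\nu/2}$. Choose $\kappa$ so that $\zeta=3$.

By Equation 11, $\kappa\ge1/C_4$. Also $A_1(3)\le1$ gives $\kappa_0\le W_1\le(\pi/8)^{1/3}$, so $\kappa<0.92$. For $n\le2^{J-3}$, some class has $4n\le T_j<8n$, and

$$nW_{2n}\ge n\kappa_j(1-\rho_j^2)\rho_j^{4n}\ge\kappa_j/32 .$$

This is at least $n^{-\nu/2}$ times a constant depending only on $\nu$. Equation 12 then gives item 3.

### 7.3 Time asymmetry

Define the past trend $H_t=\sum_{i\ge1}W_{i+1}r_{t-i}$, which is almost surely nonzero if some $T_j>1$. By Equation 4, $\sigma_{t+1}^2$ equals $2r_tH_t$ plus terms even in $r_t$. Since $r_t$ is symmetric given the past,

$$\mathbb E\big[\,|r_{t+1}|\tanh(r_t)\,H_t\big]>0 .$$

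The time-reversed quantity $\mathbb E\big[|r_{t-1}|\tanh(r_t)\sum_{i\ge1}W_{i+1}r_{t+i}\big]$ vanishes by the martingale property. This completes the proof of Theorem 3. ∎

## 8 Exogenous noise

The runaway trend still exists in Model B, although the deterministic orbit does not find it. Noise removes this protection.

**Proposition.** *Suppose that $\sqrt N\sum_j\gamma_j\ge3$. Add to each return in Equation 3 an independent centered Gaussian of any fixed positive variance. Then, for every $m$ and every table, $\|S_t\|\to\infty$ almost surely, and the time average of $|r_t|$ diverges.*

To see this, let $(\Omega,a)$ be the column of the all-up history. Let $u_j$ and $v_j$ be the averages of $a_R\phi_R$ and $a_RS_R$ over class $j$. While that history lasts,

$$u_j\mapsto\rho_ju_j+1,\qquad v_j\mapsto\rho_jv_j+u_jr,\qquad r=\Omega+\text{noise}+\sqrt N\sum_j\gamma_jv_j .$$

Start from any state with $\|S\|\le b$. With probability bounded below in terms of $b$, the noise produces a run of returns in $(0,1)$ followed by one large positive return. The run can be long enough to reach the all-up history and make every $u_j\ge1$. The large return then makes every $v_j$ exceed a chosen level $v$.

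If $|\Omega+\text{noise}|\le v$ at the next step, then $r\ge2v$ and every $v_j$ exceeds $2v$. For large $v$, this doubling continues forever with probability at least $1/2$. By Lévy's zero–one law, $\|S_t\|\le b$ holds only finitely often, for every $b$. The claim about returns follows from $\|S_t\|\le C\sum_{k\ge0}(\max_j\rho_j)^k|r_{t-1-k}|$. ∎

## 9 Conclusion

Wealth-based rewards are compatible with market-like statistics in a deterministic game. Equation 2 contains the reason. When a history repeats at once, the profits of different strategies add coherently and drive a trend. When it does not, they add in quadrature and drive the volatility. Closure of the orbit keeps the market in the second regime permanently.

The results have limits. They are asymptotic, and Theorem 1 may need a very large memory. It shows that the trend is not inevitable, but does not cover the simulations of Ref. [2], which had $m\le10$, allowed abstention, and are tabulated with undiscounted positions. At finite $m$ the cycle can carry a small drift, which vanishes in the limit. The cubic exponent is obtained by tuning the overall gain, and the long-memory result is a lower bound. Finally, Equation 4 is symmetric between rises and falls, so a leverage effect would need a further ingredient.
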